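\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C} \nc{\Z}{\mathbb Z} \nc{\PP}{\mathbb P}
\nc{\one}{\mathbf 1} \nc{\vac}{|0\rangle} \nc{\La}{\Lambda}
\nc{\cA}{\mathcal A} \nc{\cB}{\mathcal B} \nc{\cC}{\mathcal C}
\nc{\cF}{\mathcal F} \nc{\cG}{\mathcal G} \nc{\cI}{\mathcal I}
\nc{\cJ}{\mathcal J} \nc{\cK}{\mathcal K} \nc{\cM}{\mathcal M}
\nc{\cN}{\mathcal N} \nc{\cO}{\mathcal O} \nc{\cR}{\mathcal R}
\nc{\cU}{\mathcal U} \nc{\cV}{\mathcal V} \nc{\cW}{\mathcal W}
\nc{\cY}{\mathcal Y} \nc{\bR}{\mathbf R} \nc{\bC}{\mathbf C}
\nc{\bH}{\mathsf H} \nc{\LS}{\mathrm{LS}} \nc{\Ran}{\mathrm{Ran}}
\nc{\Rep}{\mathrm{Rep}} \nc{\QCoh}{\mathrm{QCoh}} \nc{\Dm}{\mathrm D}
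\nc{\inv}{\mathrm{inv}} \nc{\Sym}{\mathrm{Sym}} \nc{\End}{\mathrm{End}}
\nc{\Fact}{\mathrm{Fact}} \nc{\ch}{\mathrm{ch}} \nc{\dR}{\mathrm{dR}}
\nc{\ohgl}{\widehat{\mathfrak{gl}}}

\begin{document}

\title[Chiral homology of reductive orbifolds]
{The chiral homology of reductive orbifolds and conformal blocks of negative levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act faithfully on a simple vertex operator algebra $V$. We prove that, on every smooth projective curve, the chiral homology of $V^G$ is the cohomology of the stack of $G$-local systems with coefficients in the twisted chiral homology of $V$. No rationality, cofiniteness or finite generation is assumed. For bosonic ghosts this gives a geometric description, in every genus, of the conformal blocks of the Fock space modules of negative level over $\ohgl_\infty$ and its subalgebras of types $C$ and $D$.
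\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The modules of negative level studied by Cheng, Taylor and Wang \cite{CTW} are the multiplicity spaces of a classical group $G$ acting on a Fock space $V$ of bosonic ghosts \cite{KR,W}. They are therefore modules over the fixed point vertex algebra, or orbifold, $V^G$. In \cite{CTW} their $q$-dimensions and Bloch-Okounkov functions \cite{BO} are approached by inserting a group element into a trace over $V$ and expanding in characters of $G$. Traces are conformal blocks of genus one \cite{Z}. One would like a formula which recovers from $V$ all the conformal blocks of $V^G$, on every curve.

For finite $G$, the orbifold models of \cite{DVVV} predict a sum over the $G$-covers of the curve. The twisted blocks which enter this sum were constructed in \cite{FS}. The corresponding description of the module category of $V^G$ is known under finiteness assumptions \cite{Mc,Ri}. For any $G$ one can twist $V$ by a $G$-local system, and the twisted blocks form a sheaf on the moduli of local systems. This sheaf appears in geometric Langlands theory \cite{BD} and in three-dimensional gauge theory \cite{Gai,CDGG}, and the local side of the twisting is studied in \cite{FL}. When $\dim G>0$ the orbifold has infinitely many irreducible modules, so the methods of the rational theory do not apply.

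\subsection{}
We prove the orbifold formula for every simple vertex operator algebra $V$ and every reductive group $G$ acting faithfully on it. The formula is stated for the chiral homology $C^{\ch}$ of Beilinson and Drinfeld \cite{BD}, whose group $H_0^{\ch}$ is the space of coinvariants, with the conformal blocks as its dual. Let $\LS$ be the derived stack of $G$-bundles with connection on a smooth projective curve $X$. Let $\bC(V)$ be the complex on $\LS$ whose fiber at $\sigma$ is the chiral homology of the twist $V_\sigma$. Then
\begin{equation}\label{main}
C^{\ch}(X,V^G)\cong R\Gamma(\LS,\bC(V)).
\end{equation}
Inserting multiplicity spaces on the left corresponds to tensoring with evaluation bundles on the right (Theorem~\ref{th:main}). We know of no earlier proof of such a formula for general $V$ and $\dim G>0$. It gives, for orbifolds, a cohomological interpretation of conformal blocks of the kind asked about in \cite[Section 1]{Da}.

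For bosonic ghosts, $\bC(V)$ is the structure sheaf away from the theta locus. We deduce the entire chiral homology of the negative level modules in genus zero. For the matrix versions of the algebras, of large size, we identify the coinvariants in every genus with the functions on the complement of the theta locus. For $W_{1+\infty}$ itself at level $-1$ we prove the same on an elliptic curve. These results determine the spaces in which correlation functions lie. We do not evaluate the individual $q$-series of \cite{CTW}.

The proof of \eqref{main} has two independent parts. The local part (Theorem~\ref{th:acyclic}) says that taking $G$-invariants at several colliding points creates no higher cohomology. It uses the simplicity of $V$ and Cramer's rule. The global part (Theorem~\ref{th:integral}) says that any functional with this exactness property is an integral over $\LS$. Its proof finds a differential equation satisfied by a local system with coefficients in an arbitrary tensor category.

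Several ideas are borrowed. Deducing a vanishing theorem from an exactness statement is due to Gaitsgory \cite{Ga}. The splitting algebra in Lemma~\ref{lem:spec} is Deligne's \cite{De}. The mixed extension in Proposition~\ref{prop:hull} goes back to Beilinson \cite{Be}, and the deformation used there is a version of Witten's. The algebra $\cR$ of Section~\ref{sec:integral} is modeled on the projector of \cite{AGK}.

\subsection{}
Section~\ref{sec:local} contains the local theorem and Section~\ref{sec:global} the global one. They are combined in Section~\ref{sec:main}. Section~\ref{sec:neg} treats the modules of negative level.

\subsection{Notations}
Throughout, $X$ is a smooth connected projective complex curve with canonical bundle $\Omega$ and a chosen square root $\kappa$ of $\Omega$. The reductive group $G$ need not be connected. Representations denoted by $W$ are finite-dimensional. A vertex operator algebra has no odd part and is $\frac12\Z$-graded, bounded below, with finite-dimensional graded pieces. Group actions are algebraic and fix the conformal vector.

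Categories are presentable stable linear $\infty$-categories, and ``tensor'' means symmetric monoidal. Tensor functors preserve colimits, and operations on complexes are derived. A complex is \emph{connective} if its cohomology lies in degrees $\le0$. For smooth $Z$, we write $\Dm(Z)$ for the category of left $D$-modules, with the tensor product and pullback of $\cO$-modules. For projective $Z$, the functor $\bH(Z,-)=R\Gamma_{\dR}(Z,-)[2\dim Z]$ is left adjoint to pullback and preserves connectivity. A complex on a noetherian scheme vanishes if all its geometric fibers do \cite{Ne}.

The stack $\LS$ is algebraic, quasi-compact and quasi-smooth, with affine diagonal \cite[Section 10]{AG}. Hence $R\Gamma(\LS,-)$ preserves colimits and has finite cohomological dimension \cite{DG}.

\section{The multi-point invariants of a simple vertex algebra}\label{sec:local}

In this section $V$ is simple and $G$ acts faithfully on it. We put $A=V^G$ and $M_W=(V\otimes W)^G$.

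\subsection{The factorization algebra}
We recall some standard constructions (\cite[3.4]{BD}, \cite[Chapters 19--20]{FBZ}). For every nonempty finite set $I$ there is an $\cO$-flat $D$-module $\cV_I$ on $X^I$. Its fiber at $(x_i)$ is the tensor product of one copy of $V$ for each distinct point. These modules factorize where groups of points are disjoint. A map $f:I\to J$ gives $\Delta_f:X^J\to X^I$ and a \emph{unit map} $\Delta_f^*\cV_I\to\cV_J$, which is invertible if $f$ is surjective. We write $\cA_I\subset\cV_I$ for the modules attached to $A$.

The construction is \'etale local. On the affine line, a section of $\cV_I$ is a finite sum $\sum r(z)\bigotimes a_i$, where the rational functions $r$ have poles only on the diagonals and $\sum r(z)\prod Y(a_i,z_i)\vac$ has no poles. The connection is $\partial_{z_i}+L_{-1}^{(i)}$. Given a surjection $I\to J$ with a section, the unit map of the section identifies the completion of $\cV_I$ along $X^J$ with power series over $\cV_J$. We call this the \emph{expansion} with the given base point. Different base points are related by Taylor's formula for the connection.

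Let $R=\C[z_j:j\in J]$ and $q(y)=\prod_j(y-z_j)$. For an $R$-module $N$, let $N\langle y\rangle$ be the completion of $N[y_i:i\in I]$ along the ideal generated by the $q(y_i)$. The unit map identifies the corresponding completion of $\cV_{I\sqcup J}$ with $\cV_J\langle y\rangle$. So for $b\in\cV_I\otimes R$ and $f\in\cV_J$, the meromorphic section $b\otimes f$ defines
$$b(y)f\in\cV_J\langle y\rangle\big[\textstyle\prod_i q(y_i)^{-1}\big].$$
For $a\in V$ and $\varphi\in R[y,q^{-1}]$, the total residue of $\varphi(y)a(y)$ is an operator on $\cV_J$, called a \emph{mode} of $a$. After clearing denominators, $b(y)$ is a combination of products of such fields $a_i(y_i)$.

The module $N\langle y\rangle$ is a finite sum of copies of $N[[q(y_i):i\in I]]$. Hence it is exact in $N$, and the elements $q(y_i)$, $q(y_i)-q(y_j)$ and therefore $y_i-y_j$ act injectively on it. Applying this to a quotient module gives the following. If an $R$-submodule $K\subset\cV_J\otimes W$ is stable under the modes of $A$, then
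\begin{equation}\label{stable}
b\in\cA_I\otimes R,\quad f\in K,\quad b(y)f\text{ has no poles}\quad\Longrightarrow\quad b(y)f\in K\langle y\rangle .
\end{equation}

\subsection{The multiplicity spaces}
The next lemma is known \cite{DLM,KR,Li}. We include the short proof.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] Expansion along the small diagonal is injective on $\cV_I$.
\item[(ii)] The vertex algebra $A$ is simple.
\item[(iii)] Let $W,W'$ be irreducible. Then $M_W\ne0$, and the vectors $a_{(n)}b$ with $a\in M_W$, $b\in M_{W'}$ span $M_{W\otimes W'}$.
\end{itemize}
\end{lem}

\begin{proof}
The $V$-module $V$ is irreducible of countable dimension, so its endomorphisms are scalars. On a given vector of $V^{\otimes I}\otimes\C(z)$, an operator $a_{(n)}$ in one tensor factor agrees with a suitable mode. So this space is irreducible under the modes. The kernel in (i) is torsion-free, is stable under the modes, and contains no nonzero multiple of the vacuum. This proves (i).

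Let $P\subset M_U$ be an $A$-submodule, for a representation $U$. The vectors $v_{(n)}p$, with $v\in V$ and $p\in P$, span a $V$-submodule of $V\otimes U$ \cite[4.5.6]{LL}. It has the form $V\otimes U'$ with $U'$ a subrepresentation. If $U'=U$, then projecting to invariants gives $P=M_U$. For $U=\C$ this proves (ii).

If $U'=U$, then every summand $W$ of $U$ has $M_W\neq0$. It also has $M_{W^*}\ne0$, because the maps $v\mapsto v_{(n)}p$ are equivariant and their images span a space containing $\vac\otimes W$. Now $U'=U$ holds if $U$ is irreducible and $P\ne0$. By (i), it also holds if $U=W\otimes W'$ with $W,W'$ irreducible, $M_W,M_{W'}\ne0$, and $P$ is the span in (iii). So the irreducible $W$ with $M_W\ne0$ are closed under duals and under summands of tensor products. Since the action is faithful, they are all the irreducible representations.
\end{proof}

\subsection{The derived invariants}
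Regard $\cO(G)$ as a constant commutative $D$-algebra on $X$. Its factorization algebra $\cO(G)_I$ is the ring of functions on a flat affine group scheme $\cG_I$ with connection over $X^I$. The fiber of $\cG_I$ is the product of one copy of $G$ for each distinct point. This group scheme acts on $\cV_I$ and maps to $G^I$. Let $\bR_I$ be the category of $\cO(G)_I$-comodules in $\Dm(X^I)$, and let $\inv:\bR_I\to\Dm(X^I)$ be the functor of derived invariants (cf. \cite[Section 6]{Ra}).

\begin{lem}\label{lem:inv}
The functor $\inv$ commutes with colimits, with pullbacks, and with tensoring by objects of $\Dm(X^I)$.
\end{lem}

\begin{proof}
It is the totalization of the cobar construction. On complexes which are uniformly bounded below, this is a finite limit in each range of degrees, so the assertions hold for them. On each stratum of the diagonal stratification the group is constant and reductive, so $\inv$ is exact there. Hence $\inv$ has finite cohomological amplitude on complexes bounded below. Since $\inv\,Y=\lim\inv\,\tau^{\ge-n}Y$, each cohomology sheaf of $\inv\,Y$ depends only on a bounded truncation of $Y$. The general case follows.
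\end{proof}

For a representation $W$ of $G^I$ put
$$\cM_I(W)=\inv(\cV_I\otimes W).$$
This complex lies in degrees $\ge0$. The module $H^0\cM_I(W)$ consists of the sections which are $G^I$-invariant off the diagonals. We have $\cM_I(\C)=\cA_I$, since this holds on every stratum.

\begin{prop}\label{prop:cramer}
On the affine line, let $|J|\ge2$ and $M=H^0\cM_J(W)$. Let $K\subset M$ be a $D$-submodule which is stable under the modes of $A$. If $M/K$ is supported on the small diagonal, then $K=M$.
\end{prop}

\begin{proof}
We may assume that $W$ is irreducible, of dimension $d$, and that $1,2\in J$. Since $\sum_jL_{-1}^{(j)}$ is a mode of $A$, the submodule $K$ is stable under simultaneous translation of the variables. Suppose that $K\neq M$. Then there is a translation invariant $e\in M\setminus K$ such that $(z_i-z_j)e\in K$ for all $i,j$. By Lemma~\ref{lem:basic}(iii), after clearing poles, there is also a nonzero translation invariant $e'\in H^0\cM_J(\La^dW^*)$.

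Take $d+2$ groups of variables $z^0,\dots,z^d,w$, each indexed by $J$. Let $Q$ be a high power of the product of all differences of variables from different groups. Write $Q=Q_aQ'_a$, where $Q_a$ collects the factors involving $z^a$. The sections
$$b_a=Q'_a\,\Big\langle e'(w),\bigwedge_{c\ne a}e(z^c)\Big\rangle,\qquad F_a=Q_a\,b_a\otimes e(z^a)\qquad(0\le a\le d)$$
are regular. Here the exterior product and the pairing refer to $W$ only. By Cramer's rule,
\begin{equation}\label{cramer}
\sum_{a=0}^d(-1)^aF_a=0 .
\end{equation}

Expand $b_a=\sum_\beta t^\beta b_{a\beta}$ in the variables $t=(z^c-w)_{c\ne a}$, with base point $w$. The coefficients are $G^J$-invariant off the diagonals, so $b_{a\beta}\in\cA_J$. Write also $Q_a=\sum_\alpha t^\alpha Q_{a\alpha}(w,z^a)$. Consider the expansion of $F_a$ along $z^0=\dots=z^d=w$ with base point $z=z^a$. It is obtained by Taylor expansion at $w=z$ from the elements
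$$\sum_{\alpha+\beta=\gamma}Q_{a\alpha}(w,z)\,b_{a\beta}(w)e\in M\langle w\rangle .$$
Apply \eqref{stable} to $f=(z_1-z_2)e$. We find that all coefficients of $(z^a_1-z^a_2)F_a$ lie in $K$. This property does not depend on the base point, because $K$ is a $D$-submodule. By \eqref{cramer}, all coefficients of $\pi F_0$ lie in $K$, where $\pi=\prod_{a\ge1}(z^a_1-z^a_2)$.

Let $N\subset M/K$ be the common kernel of the $z_i-z_j$. It is a weak $A$-module containing the class $\bar e$ of $e$. We have $N\langle w\rangle=N[[w-z_1]]$, so Taylor expansion is injective on it. Setting all $z^0_j$ equal to $z_1$ turns $\pi Q_0$ into a nonzero polynomial $\sum t^\alpha P_\alpha(w-z_1)$. We have shown that
$$\sum_{\alpha+\beta=\gamma}P_\alpha(w-z_1)\,b_{0\beta}(w)\bar e=0\quad\text{for all }\gamma .$$
The $d$ components of $e$ are linearly independent over $\C(z)$, since $W$ is irreducible. Hence $b_0\ne0$, and some $b_{0\beta}$ is nonzero by Lemma~\ref{lem:basic}(i). Take the lexicographically first such $\beta$ and the first $\alpha$ with $P_\alpha\neq0$. Since $P_\alpha$ acts injectively on power series, we get $b_{0\beta}(w)\bar e=0$.

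Finally expand $b_{0\beta}$ along the small diagonal. By translation invariance and Lemma~\ref{lem:basic}(i), we obtain a nonzero $x\in A$ with $Y(x,y)\bar e=0$. Such elements $x$ form an ideal \cite[4.5.11]{LL}. Since $A$ is simple, $\bar e=0$, a contradiction.
\end{proof}

\begin{thm}\label{th:acyclic}
For all $I$ and $W$, the complex $\cM_I(W)$ is concentrated in degree zero.
\end{thm}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being clear. We may take $W=\boxtimes W_i$ irreducible. By factorization and induction, the higher cohomology is supported on the small diagonal, so we may work on the affine line.

Write $I=J\sqcup\{0\}$ with $1\in J$, and put $u=z_0-z_1$. Let $W'$ be the representation of $G^J$ having $W_0\otimes W_1$ in place $1$. Kashiwara's lemma and Lemma~\ref{lem:inv} give a triangle
$$\cM_I(W)\longrightarrow\cM_I(W)[u^{-1}]\longrightarrow\cM_J(W')\otimes\C[u^{\pm1}]/\C[u].$$
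The last two terms lie in degree zero, and the map between them takes the polar part of the expansion in $u$. We must show that it is surjective. Its image is $K\otimes\C[u^{\pm1}]/\C[u]$ for a $D$-submodule $K\subset\cM_J(W')$. Expansion commutes with modes, so $K$ is stable under the modes of $A$. The quotient by $K$ is supported on the small diagonal. It vanishes by Lemma~\ref{lem:basic}(iii) if $|J|=1$, and by Proposition~\ref{prop:cramer} otherwise.
\end{proof}

\section{The local systems in a tensor category}\label{sec:global}

\subsection{Flat and even objects}
Let $k\supset\C$ be an algebraically closed field, and extend scalars on $X$ to $k$. Let $\cC$ be a $k$-linear tensor category. Fix a set $\cY$ of objects which contains $\one$, is closed under $\otimes$, and generates $\cC$ under colimits and shifts.

A \emph{functional} is a colimit-preserving $k$-linear functor $\Phi$ from $\cC$ to complexes. It induces functors $\cC\otimes\mathcal D\to\mathcal D$, also denoted by $\Phi$. It is \emph{right exact} if it is connective on $\cY$. An object of $\cC$, $\cC\otimes\QCoh(Z)$ or $\cC\otimes\Dm(X)$ is \emph{connective} (respectively, \emph{null}) if every right exact functional sends it to a connective (respectively, zero) complex.

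If $\Phi$ is right exact, then so is $\Phi(Y\otimes-)$ for $Y\in\cY$, and hence for every connective $Y$. It follows that connective objects are closed under tensor products and that null objects form an ideal. Connective objects are also closed under extensions and colimits, and hence under relative tensor products.

We call $\cC$ \emph{nondegenerate} if $\one$ is not null. In that case there is a right exact $\Phi$ with $H^0\Phi(\one)\ne0$. Indeed, take a nonzero right exact functional $\Psi$, choose $Y\in\cY$ and the largest $c$ with $H^c\Psi(Y)\ne0$, and put $\Phi=\Psi(Y\otimes-)[c]$.

An object $T$ is \emph{flat} if it is dualizable and both $T$ and $T^\vee$ are connective.

\begin{lem}\label{lem:const}
Let $R$ be a noetherian domain over $k$ and $\mathfrak m$ a maximal ideal. A flat object $S$ of $\cC\otimes\QCoh(\mathrm{Spec}\,R)$ whose fiber at $\mathfrak m$ is null is itself null.
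\end{lem}

\begin{proof}
Let $\Phi$ be right exact. Evaluation on the last two factors gives a commutative square
$$\begin{array}{ccc}
H^0\Phi\big(S\otimes_k(S^\vee\otimes_RS)\big)&\longrightarrow&H^0\Phi(S)\otimes_kR\\
\downarrow&&\downarrow\\
H^0\Phi(S\otimes_RS^\vee\otimes_RS)&\longrightarrow&H^0\Phi(S).
\end{array}$$
Let $R$ act on the top row through the second factor. The top left module $N$ satisfies $N=\mathfrak mN$, and the top right module is free. So the top arrow is zero by Krull's intersection theorem. The left arrow is surjective by connectivity, and the bottom arrow is split surjective by duality. Hence $H^0\Phi(S)=0$, that is, $S[-1]$ is connective. Since $S$ is a retract of $S\otimes_R S^\vee\otimes_R S$, connectivity of $S[-n]$ implies that of $S[-2n]$.
\end{proof}

A dualizable $T$ is \emph{even} if $\La^mT$ is null for some $m$, and hence for all larger $m$. An extension of even objects is even. The categorical dimension $\dim T\in H^0\End(\one)$ is additive in triangles \cite{Ma}. The composite of the natural maps
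$$\La^jT\to\La^{j+1}T\otimes T^\vee\to\La^jT$$
is $(\dim T-j)/(j+1)$. So if $T$ is even and $\dim T=r\in\Z_{\ge0}$, then $\La^{r+1}T$ is null.

\subsection{Specializations}
A \emph{specialization} of $\cC$ is a finite sequence of operations of two kinds. One is the quotient by the ideal generated by a null object. The other is the passage to modules over a connective commutative algebra $B$. If $B$ is an algebra over an algebraically closed extension of $k$, we may take that extension as the new ground field. In both cases $\cY$ is replaced by its image. Specializations preserve connective, null, flat and even objects.

\begin{lem}\label{lem:spec}
Suppose that $S\in\cC$ is not null. Each of the following can be achieved by a specialization in which $S$ is still not null.
\begin{itemize}
\item[(i)] A given null object becomes zero.
\item[(ii)] A given flat even object $T$ of dimension $r\in\Z_{\ge0}$ becomes $\one^{\oplus r}$.
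\item[(iii)] A given element of $H^0\End(\one)$ becomes a scalar.
\item[(iv)] A given element of $H^{-1}\End(\one)$ becomes zero.
\end{itemize}
\end{lem}

\begin{proof}
Right exact functionals descend to the quotient in (i).

For (ii), suppose that $r>0$. Let $B=\Sym(T\oplus T^\vee)[c^{-1}]$, where $c$ is the coevaluation. Its part of bidegree $(0,0)$ is the colimit of $\Sym^nT\otimes\Sym^nT^\vee$ under multiplication by $c$. The partial trace of the symmetrizer on $n+1$ factors is $(r+n)/(n+1)$ times the symmetrizer on $n$ factors. So the evaluation maps divided by $\binom{r+n-1}{n}$ are compatible, and they split $\one\to B$. Thus $S\otimes B$ is not null. Over $B$, the invertible element $c$ factors through $T$, so $T$ splits off a copy of the unit. After $r$ steps $T=\one^{\oplus r}\oplus T'$. Here $T'$ is a summand of $\La^{r+1}T$, and we apply (i).

In (iii), the element defines an algebra map $k[z]\to\one$. Choose a right exact $\Phi$ with $\Phi(S)\neq0$. This complex of $k[z]$-modules has a nonzero fiber at some geometric point $k[z]\to k'$. Take $B=\one\otimes_{k[z]}k'$.

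In (iv), the element defines a map from the free algebra $k[\epsilon]=k\oplus k[1]$ to $\one$. Take $B=\one\otimes_{k[\epsilon]}k$. Then $\one$ is an extension of $B$ by $B[1]$, so $S\otimes B$ is not null.
\end{proof}

\subsection{The de Rham cohomology of a local system}
A \emph{local system of rank $N$ in $\cC$} is a flat object $E\in\cC\otimes\Dm(X)$ of dimension $N$ such that $\La^{N+1}E$ is null. It is \emph{constant} if $E\cong\one\boxtimes\sigma$ for a vector bundle with connection $\sigma$ on $X$. For a $D$-module $\cN$ and a coherent sheaf $\cF$ put
$$T(\cN)=R\Gamma_{\dR}(X,\cN\otimes E)[1],\qquad P(\cF)=R\Gamma(X,\cF\otimes E).$$
For the delta module at $p$ we have $T(\delta_p)=E_p$, which is even.

If $\cN$ is a coherent $D$-module with dual $\mathbb D\cN$, then $T(\cN)$ is dualizable with dual $R\Gamma_{\dR}(X,\mathbb D\cN\otimes E^\vee)[1]$. This follows from the adjunction defining $\bH(X,-)$ and the identity $R\mathrm{Hom}(\cN,-)=R\Gamma_{\dR}(X,\mathbb D\cN\otimes-)$. The object $P(\cF)$ is the value of $T$ on the $D$-module induced from $\cF$. So a differential operator $\cF\to\cF'$ between vector bundles gives a map $P(\cF)\to P(\cF')$. The dual of its cone is the cone of the adjoint operator, formed with $E^\vee$. All this holds in families.

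\begin{prop}\label{prop:ode}
Suppose that $\cC$ is nondegenerate and $N>0$. After an extension of the ground field, there is a simple holonomic $\cN$ such that $T(\cN)$ is not even.
\end{prop}

\begin{proof}
Suppose not. Then $T(\cN)$ is even for every holonomic $\cN$ over every algebraically closed extension of $k$.

Take line bundles $L,L'$ with $\deg L'-\deg L=n$, and put $r=Nn$. By Riemann-Roch, the operators $L\to L'$ of order $\le N$ form a space of dimension at least $(N+1)n-c$, with $c$ depending only on $N$ and $X$. Fix $n$ so large that it contains a subspace of dimension $r+2$. On the corresponding $\PP^{r+1}$ we obtain
$$C=\mathrm{cone}\big(P(L)\boxtimes\cO(-1)\to P(L')\boxtimes\cO\big).$$
A nonzero operator induces an injective map of $D$-modules with holonomic cokernel. So every geometric fiber of $C$ is even, of dimension $r$. Therefore $\La^{r+1}C$ is null.

This object is filtered with graded pieces
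$$\La^{r+1-j}P(L')\otimes\Sym^jP(L)[j]\boxtimes\cO(-j),\qquad0\le j\le r+1 .$$
Apply $R\Gamma(\PP^{r+1},-\otimes\cO(-1))$. Only the term $j=r+1$ survives, so $\Sym^{r+1}P(L)$ is null. Its dimension is $\binom{\chi+r}{r+1}$, where $\chi=\dim P(L)$. This endomorphism of $\one$ therefore factors through a null object. Twisting $L$ and $L'$ by an effective divisor of degree $r+1$ gives the same conclusion with $\chi+N(r+1)$ in place of $\chi$. The two polynomials in $\chi$ are coprime. Hence $\one$ is null, a contradiction.
\end{proof}

Let $\cN$ be holonomic and $\cO$-torsion-free. Choose points $x\ne y$ near which it is a vector bundle. Let $\widetilde\cN$ be the module which agrees with $\cN$ off these points, and which is the $*$-extension at $x$ and the $!$-extension at $y$.

\begin{prop}\label{prop:hull}
The object $T(\widetilde\cN)$ is flat and even, and its dimension lies in $\Z_{\ge0}$.
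\end{prop}

\begin{proof}
Let $\cF_0\subset\cF_1$ be consecutive terms, of high index, in a good filtration of $\cN$. The complex of $D$-modules induced by
$$\nabla:\cF_0(-y)\to\cF_1\otimes\Omega(x)$$
is a resolution of $\widetilde\cN$. Away from $x,y$ this holds because $\nabla$ is bijective on the higher graded pieces of the filtration. At $x$ and $y$ it is given by the presentations $D/D\partial z$ and $D/Dz\partial$ of the two extensions of $\cO$.

Choose a one-form $\alpha$ whose only poles are simple poles at $x$ and $y$, with residues $1$ and $-1$. Let $R$ be the semilocal ring of $k[t]$ at $t=0$ and $t=1$. Let $T_t$ be the family over $R$ given by the cone of
$$t\nabla+(1-t)\alpha:P(\cF_0(-y))\to P(\cF_1\otimes\Omega(x)).$$
On the leading coefficient of a pole of order $m\ge1$ at $x$, this operator acts by $1-t-mt$, which is a unit of $R$. So the cone is unchanged if we allow arbitrary poles at $x$. Since $X\setminus x$ is affine, $T_t$ is connective. The same argument at $y$ applies to the adjoint operator $\cF_1^\vee(-x)\to\cF_0^\vee\otimes\Omega(y)$. So the family is flat.

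At $t=0$ the operator is $\cO$-linear and injective, with torsion cokernel. Hence $T_0$ is an iterated extension of fibers of $E$. It is even, with dimension in $\Z_{\ge0}$, and $\dim T_1=\dim T_0$ by additivity. Lemma~\ref{lem:const}, applied to a high exterior power of the family, shows that $T_1=T(\widetilde\cN)$ is even.
\end{proof}

\begin{thm}\label{th:constant}
A local system in a nondegenerate category becomes constant in some nondegenerate specialization.
\end{thm}

\begin{proof}
We use induction on the rank. For rank zero, apply Lemma~\ref{lem:spec}(i) to the sections of $E$ over a finite affine cover. For $N>0$ take $\cN$ from Proposition~\ref{prop:ode}. It is not a delta module, so it is torsion-free. Choose $x,y$ as above.

We first construct a map $E^\vee\to\one\boxtimes\cN$. The object $\widetilde T=T(\widetilde\cN)$ has a filtration with successive quotients $\cN_y\otimes E_y$, $T(\cN)$, $\cN_x\otimes E_x$. Let
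$$u:\cN_y\otimes E_y\to\widetilde T,\qquad v:\widetilde T\to\cN_x\otimes E_x$$
be the two outer maps. Fix $m>\dim\widetilde T$ and put $S=\La^mT(\cN)$, which is not null. By Proposition~\ref{prop:hull} and Lemma~\ref{lem:spec}, we may assume that $E_x,E_y,\widetilde T$ are sums of copies of $\one$ and that $u,v$ are matrices over $k$, with $S$ still not null.

If $u$ were injective and $v$ surjective, then $T(\cN)$ would be a sum of fewer than $m$ copies of $\one$, and $S$ would vanish. Duality interchanges the two conditions, replacing $(E,\cN,x,y)$ by $(E^\vee,\mathbb D\cN,y,x)$. So we may assume that $uw=0$ for a nonzero vector $w$ with entries in $k$.

The obstruction to lifting $w$ along the evaluation map $T(\cN)[-1]\to\cN_y\otimes E_y$ is its image in the fiber of $v$. Since $uw=0$, this image comes from a map $\one\to\cN_x\otimes E_x[-1]$, which we kill by Lemma~\ref{lem:spec}(iv). The lift is a morphism
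$$s:E^\vee\to\one\boxtimes\cN$$
whose fiber at $y$ is the nonzero matrix $w:k^N\to\cN_y$.

Next we show that $s$ is surjective. Let $\Phi$ be right exact and put $H=H^0\Phi(\one)$. Since $\cN$ is simple with scalar endomorphisms, the image of $H^0\Phi(s)$ is $\cN\otimes H'$ for a subspace $H'\subset H$. Taking fibers at $y$ gives $\cN_y\otimes H'=(\mathrm{im}\,w)\otimes H$. Hence $H'=H$, so
\begin{equation}\label{onto}
H^0\Phi(E^\vee)\to\cN\otimes H^0\Phi(\one)\quad\text{is surjective.}
\end{equation}
Choosing $\Phi$ with $H\ne0$, we see that the matrix $w$ is surjective too.

We claim that $\cN$ is a vector bundle. Let $j:U\to X$ be a nonempty affine open set on which it is one, and put $\cK=j_!((\cN|_U)^\vee)$. Consider the pairing
$$b:\cN\otimes\cK\to j_*\cO_U\to j_*\cO_U/\cO_X=\bigoplus_{p\notin U}\delta_p .$$
Its composite with $s\otimes\mathrm{id}$ is adjoint to a map $\one\boxtimes\cK\to\bigoplus E_p\boxtimes\delta_p$. This map is zero, because $\cK$ is coherent and $R\mathrm{Hom}(\cK,\delta_p)=0$. By \eqref{onto}, $b$ is zero, so the pairing takes values in $\cO_X$. Choose an $\cO$-coherent subsheaf $\cK_0\subset\cK$ which equals $\cK$ on $U$. Then $\cN$ embeds in $\mathcal Hom(\cK_0,\cO_X)$, which proves the claim.

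Let $E'$ be the fiber of $s$. It is connective by \eqref{onto}, and its dual is a cone of connective objects. So $E'$ is flat, of dimension $N'=N-\mathrm{rk}\,\cN$, and $E'_y\cong\one^{\oplus N'}$. Lemma~\ref{lem:const}, applied on affine neighborhoods of $y$ covering $X$, shows that $\La^{N'+1}E'$ is null. By induction we may assume that $E'=\one\boxtimes\sigma'$. The extension $E^\vee$ then has a class in
$$\bigoplus_{i=0}^2H^i_{\dR}(X,\cN^\vee\otimes\sigma')\otimes H^{1-i}\End(\one).$$
The extension splits at $y$, and horizontal sections inject into the fiber, so the component $i=0$ vanishes. By Lemma~\ref{lem:spec} we can kill the component $i=2$ and make the component $i=1$ scalar. Then $E^\vee$, and hence $E$, is constant.
\end{proof}

\subsection{An integral formula for right exact functionals}\label{sec:integral}
Now let $\cC$ be any tensor category over $\C$, and let
$$E:\Rep(G)\to\cC\otimes\Dm(X),\qquad W\mapsto E_W,$$
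be a tensor functor. Pullback from commutative algebras in $\cC$ to commutative algebras in $\cC\otimes\Dm(X)$ has a left adjoint $\int$, and $\int\Sym(\cF)=\Sym\,\bH(X,\cF)$. Every algebra has a simplicial resolution by free algebras. So $\int$ commutes with tensor functors in $\cC$, and it preserves connectivity whenever that notion is defined.

Apply $E$ and the universal local system $\sigma^{\rm un}$ to the two actions of $G$ on $\cO(G)$, and put
$$\cI=\int(E\boxtimes\sigma^{\rm un})(\cO(G))\in\cC\otimes\QCoh(\LS),\qquad\cR=R\Gamma(\LS,\cI)\in\cC .$$
Thus $\cI$ is the universal commutative algebra over which $E$ and $\sigma^{\rm un}$ become isomorphic. Both objects are compatible with tensor functors in $\cC$.

\begin{lem}\label{lem:R}
Suppose that $E$ is induced from a point $\sigma\in\LS(B)$ along an algebra map $B\to\one$, where $B$ is a connective commutative dg algebra over $\C$. Then $\one\to\cR$ is an isomorphism.
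\end{lem}

\begin{proof}
We may take $\cC$ to be the category of $B$-modules. Then $\cI$ is connective. By its universal property, it is the direct image of $\cO$ under the affine morphism $(\mathrm{id},\sigma):\mathrm{Spec}\,B\to\mathrm{Spec}\,B\times\LS$. Hence $\cR=B$.
\end{proof}

\begin{thm}\label{th:integral}
Let $\Phi$ be a functional on $\cC$ such that $\Phi(E_{W_1}\boxtimes\dots\boxtimes E_{W_m})\in\Dm(X^m)$ is connective for all $m\ge0$ and all $W_1,\dots,W_m$. Then the natural map
$$\Phi(\one)\longrightarrow R\Gamma(\LS,\Phi(\cI))$$
is an isomorphism.
\end{thm}

\begin{proof}
Let $\cY$ consist of the tensor products of objects $R\Gamma(U,E_W)$, with $U\subset X$ affine. Replace $\cC$ by the tensor subcategory generated by $\cY$, through which $E$ factors. Then $\Phi$ is right exact, every $E_W$ is a local system in $\cC$, and $\cI$ is connective.

Let $\cJ$ be the cone of $\one\to\cR$. We must prove that $\Phi(\cJ)=0$. If $c$ is the cohomological dimension of $\LS$, then $\cJ[c]$ is connective. So $\Psi=\Phi(\cJ\otimes-)[c]$ is right exact.

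For an affine chart $\sigma$ of $\LS$, Lemma~\ref{lem:R} applies to the category of modules over $\sigma^*\cI$. It gives $\cJ\otimes\sigma^*\cI=0$. Hence
$$\Psi(\cR\otimes Y)=R\Gamma\big(\LS,\Phi(\cJ\otimes\cI\otimes Y)\big)[c]=0$$
for all $Y$. So $\Psi$ descends to the quotient $\cC'$ of $\cC$ by the ideal generated by $\cR$.

Suppose that $\Phi(\cJ)\ne0$. Then $\cC'$ is nondegenerate. Choose an embedding $G\subset GL(W)$. By Theorem~\ref{th:constant}, we have $E_W\cong\one\boxtimes\sigma_0$ in a nondegenerate specialization $\cC''$ of $\cC'$. The quotient $GL(W)/G$ is affine, so $\Rep(G)$ is the category of modules over $\cO(GL(W)/G)$ in $\Rep(GL(W))$. Thus in $\cC''$ the functor $E$ amounts to an algebra map
$$B=\int\sigma_0\big(\cO(GL(W)/G)\big)\longrightarrow\one ,$$
and $E$ is induced from the tautological reduction of $\sigma_0$ to $G$ over $B$. The dg algebra $B$ is connective. By Lemma~\ref{lem:R}, $\one\cong\cR=0$ in $\cC''$. This contradicts nondegeneracy.
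\end{proof}

\section{The chiral homology of an orbifold}\label{sec:main}

\subsection{The Ran space}
We use the unital formalism of \cite{Ra,ABC}. Let $\bR$ be the category of families $Y=(Y_I\in\bR_I)$ with homotopy coherent maps $\Delta_f^*Y_I\to Y_J$ in $\bR_J$ for all $f:I\to J$, invertible for surjective $f$. Tensor products and colimits are formed termwise. The family $\cV=(\cV_I)$ is an object of $\bR$.

For trivial $G$, such a family $\cF$ is a unital $D$-module on the space $\Ran$ of nonempty finite subsets of $X$. Its homology is the colimit over surjections
$$\bH(\Ran,\cF)=\mathop{\rm colim}_I\bH(X^I,\cF_I).$$
By definition, $C^{\ch}(X,V)=\bH(\Ran,\cV)$ and $H_j^{\ch}=H^{-j}C^{\ch}$. Chiral homology with modules inserted at distinct points is the homology of the corresponding factorization module \cite[4.2]{BD}. By Lemma~\ref{lem:inv}, the functor $\inv$ sends $\bR$ to unital $D$-modules.

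Let $\varepsilon\in\bR\otimes\Dm(X)$ be the local cohomology of $\cO_{X^I\times X}$ along the divisor $\bigcup_i\{y=x_i\}$. The following lemma is a form of the propagation of vacua (cf. \cite[4.4]{BD}). It holds, with the same proof, when $\cF$ depends on parameters.

\begin{lem}\label{lem:vac}
For a unital $D$-module $\cF$, the map $\bH(\Ran,\cF\otimes\varepsilon)\to\bH(\Ran,\cF)\otimes\cO_X$ is an isomorphism.
\end{lem}

\begin{proof}
It suffices to treat the fiber $b$ of this map at a geometric point $y$. Its source is the homology of $\cF$ over the subsets containing $y$. Adding $y$ to a subset and using the unit maps defines a map $a$ in the other direction, and $ab=\mathrm{id}$.

Union of subsets similarly defines a map $\bH(\Ran,\cF)\otimes\bH(\Ran,\cO)\to\bH(\Ran,\cF)$. Its restriction to $\Ran\times\{y\}$ is $ba$, and its restriction to the diagonal is the identity. The two restrictions agree, because $\bH(\Ran,\cO)=\C$ \cite[4.3.3]{BD}.
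\end{proof}

On the formal neighborhood of the above divisor, evaluation at $y$ is a homomorphism $\cG_I\to G$. So $E_W=W\otimes\varepsilon$ defines a tensor functor from $\Rep(G)$ to the objects of $\bR\otimes\Dm(X)$ supported on the divisor. The unit of this category is $\varepsilon$. We extend $E$ linearly to $\Rep(G)\otimes\Dm(X)$.

A commutative algebra $\cB$ in $\Rep(G)\otimes\Dm(X)$ has a factorization algebra $\Fact(\cB)\in\bR$, the functions on its horizontal jets at the points $x_i$ \cite[3.4]{BD}. There is an algebra map $E(\cB)\to\Fact(\cB)\otimes\varepsilon$ given by evaluation at $y$. The functor $\Fact$ commutes with simplicial colimits, and
\begin{equation}\label{free}
\Fact(\Sym\,\cF)=\Sym\,\bH(X,E(\cF)).
\end{equation}

\subsection{The orbifold formula}
Let $\cB^{\rm un}$ be the regular representation $\cO(G)$, twisted on the other side by $\sigma^{\rm un}$. It is a family over $\LS$ of algebras as above. The spectrum of $\Fact(\cB^{\rm un})_I$ is the $\cG_I$-torsor of horizontal trivializations of $\sigma^{\rm un}$ near the points $x_i$. So $\inv(\cV\otimes\Fact(\cB^{\rm un}))$ is the twist of $\cV$ by $\sigma^{\rm un}$. We define
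$$\bC(V)=\bH\big(\Ran,\inv(\cV\otimes\Fact(\cB^{\rm un}))\big)\in\QCoh(\LS).$$
Its fiber at $\sigma$ is the chiral homology of the twisted chiral algebra $V_\sigma$.

Fix distinct points $x_1,\dots,x_m\in X$ and representations $W_1,\dots,W_m$, where $m\ge0$. We write $\mathbf M$ for the modules $M_{W_i}$ placed at the points $x_i$. We write $\cW$ for the vector bundle $\bigotimes_i\sigma^{\rm un}_{W_i}|_{x_i}$ on $\LS$.

\begin{thm}\label{th:main}
Let a reductive group $G$ act faithfully on a simple vertex operator algebra $V$. There is a canonical isomorphism
$$C^{\ch}(X,V^G;\mathbf M)\cong R\Gamma\big(\LS,\bC(V)\otimes\cW\big).$$
\end{thm}

\begin{proof}
Define a functional on $\bR$ by
$$\Phi(Y)=\bH(\Ran,\inv(\cV\otimes Y)).$$
Let $\cC$ be the quotient of $\bR$ by the ideal generated by the sections of $\mathrm{cone}(\varepsilon\to\one)$ over affine open subsets of $X$. By Lemmas~\ref{lem:inv} and \ref{lem:vac}, $\Phi$ descends to $\cC$. In $\cC\otimes\Dm(X)$ we have $\varepsilon\cong\one$, so $E$ becomes a tensor functor as in Section~\ref{sec:integral}.

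Let $W=\boxtimes_{j\in J}W_j$. Applying Lemma~\ref{lem:vac} once for each $j\in J$ gives
\begin{equation}\label{values}
\Phi\big(\boxtimes_{j\in J}E_{W_j}\big)\cong\mathop{\rm colim}_I\bH\big(X^I,\cM_{I\sqcup J}(\C\boxtimes W)\big)\in\Dm(X^J).
\end{equation}
By Theorem~\ref{th:acyclic}, this complex is connective. Put $Y=\bigotimes_iE_{W_i}|_{x_i}$. Taking fibers preserves connectivity, so Theorem~\ref{th:integral} applies to $\Phi(Y\otimes-)$. It yields
$$\Phi(Y)\cong R\Gamma(\LS,\Phi(Y\otimes\cI)).$$

It remains to identify the two sides. The restriction of $\cM_{I\sqcup J}(\C\boxtimes W)$ to the point $(x_1,\dots,x_m)\in X^J$ is the factorization module of $\mathbf M$, since the natural map between them is an isomorphism on every stratum. So $\Phi(Y)=C^{\ch}(X,V^G;\mathbf M)$ by \eqref{values}.

In $\cC$, evaluation gives a map $\int E(\cB)\to\Fact(\cB)$. By \eqref{free} it is an isomorphism for free algebras, and hence for all $\cB$. The same holds with parameters in $\LS$. Thus $\cI\cong\Fact(\cB^{\rm un})$ and $\Phi(\cI)=\bC(V)$. Finally $Y\otimes\cI\cong\cW\otimes\cI$, because $E$ and $\sigma^{\rm un}$ are isomorphic over $\cI$.
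\end{proof}

\begin{rem}
For finite $G$, the stack $\LS$ is the finite groupoid of unramified $G$-covers. Theorem~\ref{th:main} then reads
$$H_j^{\ch}(X,V^G)\cong\bigoplus_\sigma H_j^{\ch}(X,V_\sigma)^{\mathrm{Aut}\,\sigma}\quad\text{for all }j .$$
\end{rem}

\section{The conformal blocks of negative levels}\label{sec:neg}

\subsection{The bosonic ghosts}
Let $G\subset Sp(U)$ be reductive. Let $S_n$ be the simple vertex operator algebra generated by bosonic ghosts of weight $\frac12$ with values in $U^{\oplus n}$. The dual pairs of \cite{KR,W} on purely bosonic Fock spaces are the following.
$$\begin{array}{c|c|c|c}
\text{Lie algebra}&\text{level}&G&U\\\hline
a_\infty&-l&GL(l)&\C^l\oplus(\C^l)^*\\
c_\infty&-l/2&O(l)&\C^l\otimes\C^2\\
d_\infty&-l&Sp(2l)&\C^{2l}
\end{array}$$
In each case, and for every $n$, renumbering the modes identifies $S_n$ with the Fock space of that level in \cite{CTW}. So the spaces $M_W$, for irreducible $W$, are the highest weight modules considered there. In type $A$, the algebra $S_1^G$ is the simple vertex algebra $W_{1+\infty,-l}$ \cite{KR}, and $S_n^G$ is its analog for $n\times n$ matrices.

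Let $\cU\subset\LS$ be the open substack on which $H^0(X,\sigma_U\otimes\kappa)=0$. We call its complement $\Theta$ the theta locus.

\begin{lem}\label{lem:ghost}
The fiber of $\bC(S_n)$ at a geometric point $\sigma$ is one-dimensional and lies in degree $-h$, where $h=n\dim H^0(X,\sigma_U\otimes\kappa)$. The vacuum gives an isomorphism $\cO_\cU\cong\bC(S_n)|_\cU$.
\end{lem}

\begin{proof}
The twist of $S_n$ by $\sigma$ is the chiral Weyl algebra of $\cF=\sigma_U^{\oplus n}\otimes\kappa$. Its chiral homology is computed by $\Sym\,H^1(X,\cF)\otimes\La H^0(X,\cF)$, with $H^0$ in degree $-1$ and with the differential given by contraction with the Serre pairing (\cite[4.8]{BD}, \cite[Theorem 1.1]{Gu}). This is the polynomial de Rham complex of an affine space of dimension $h$, shifted by $h$. For $h=0$ it is spanned by the vacuum. The last assertion can be checked on geometric fibers.
\end{proof}

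Let $\bC_\Theta$ be the local cohomology of $\bC(S_n)$ along $\Theta$. Theorem~\ref{th:main} and Lemma~\ref{lem:ghost} give, for every curve and every $n$, a triangle
\begin{equation}\label{triangle}
R\Gamma(\LS,\bC_\Theta\otimes\cW)\longrightarrow C^{\ch}(X,S_n^G;\mathbf M)\longrightarrow R\Gamma(\cU,\cW).
\end{equation}
In degree zero, the second map sends a vector to its normalized free field correlation function, regarded as a function of $\sigma$. This function is given by Wick's formula in the Szeg\H{o} kernel of $\sigma_U\otimes\kappa$.

\subsection{The chiral homology in genus zero}

\begin{thm}
Let $\mathfrak g$ be the Lie algebra of $G$. For all $n\ge1$ and $j\ge0$,
$$H_j^{\ch}(\PP^1,S_n^G;\mathbf M)\cong(\La^j\mathfrak g^*\otimes W_1\otimes\dots\otimes W_m)^G .$$
In particular, $H^{\ch}_\bullet(\PP^1,W_{1+\infty,-l})$ has Poincar\'e polynomial $\prod_{i=1}^l(1+t^{2i-1})$.
\end{thm}

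\begin{proof}
For $\PP^1$ we have $\LS=(\mathrm{pt}\times_{\mathfrak g}\mathrm{pt})/G$. The bundle $\cW$ is pulled back from $\mathrm{pt}/G$, and $\Theta$ is empty because $\kappa=\cO(-1)$. Now apply \eqref{triangle}.
\end{proof}

\subsection{The conformal blocks in arbitrary genus}

\begin{thm}
There is a constant $c$, depending only on $X$ and $G$, such that
$$H_j^{\ch}(X,S_n^G;\mathbf M)\cong H^{-j}(\cU,\cW)\qquad\text{for }j<n-c .$$
For $n>c$, the coinvariants are the sections of $\cW$ on the classical stack underlying $\cU$. In particular, the vacuum conformal blocks are then the linear functionals on the ring of regular functions on $\cU$.
\end{thm}

\begin{proof}
Let $c_1$ be the dimension of a smooth affine cover of $\LS$, and let $c_2$ be the cohomological dimension of $\LS$. The complex $\bC_\Theta$ is bounded above. By Lemma~\ref{lem:ghost}, its geometric fibers lie in degrees $\le-n$. Its top degree can be computed on the classical truncation of the cover. There, its local cohomology at a point of codimension $i$ lies in degrees $\le i-n$. Filtering by codimension, we see that $\bC_\Theta$ lies in degrees $\le c_1-n$. By \eqref{triangle}, the first assertion holds with $c=c_1+c_2$.

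The vector bundles $\cF$ of degree zero and rank $\dim U$ with $H^0(X,\cF\otimes\kappa)=0$ are semistable. Their stack is the preimage of an affine open subset of the moduli space, the complement of the ample theta divisor \cite{DN}. So global sections are exact on that stack. The stack $\cU$ is affine over it, so global sections are exact on $\cU$ as well. Hence $H^0(\cU,\cW)$ depends only on the classical truncation.
\end{proof}

\subsection{The conformal blocks of level $-1$ in genus one}
Let $X$ be an elliptic curve. Let $X^\natural$ be the surface parametrizing line bundles with connection on $X$. It is an affine line bundle over $\mathrm{Pic}^0X\cong X$. Let $\theta\subset X^\natural$ be its fiber over $\kappa^{-1}$, and let $\wp$ be the Weierstrass function centered at that point.

\begin{thm}
We have
$$H_0^{\ch}(X,W_{1+\infty,-1})\cong\cO(X^\natural\setminus\theta)\cong\C[\wp,\wp'][\xi],$$
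where $\xi$ is a coordinate along the fibers.
\end{thm}

\begin{proof}
Here $G=GL(1)$ and $n=1$. The locus $\Theta$ is the support of a Cartier divisor pulled back from $\mathrm{Pic}^0X$, whose classical truncation is $\theta\times\mathrm{pt}/G$. The underlying line bundle is constant along $\theta$, and so is the twisted chiral algebra. By Lemma~\ref{lem:ghost}, the restriction of $\bC(S_1)$ to the divisor lies in degrees $\le-2$. We have
$$\bC_\Theta=\mathop{\rm colim}_i\ \bC(S_1)\otimes\big(\cO(i\Theta)/\cO\big)[-1],$$
and global sections are exact on the divisor. So the first term of \eqref{triangle} lies in degrees $\le-1$, and the second map is bijective in degree zero. Finally, an affine line bundle under the trivial line bundle is trivial over a punctured elliptic curve. This gives the second isomorphism.
\end{proof}

\end{document}
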